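\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}

\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\title[A short proof of the curvature integral bound]{A short proof of Fujioka's lower bound\\for the curvature integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujioka showed that an upper bound on sectional curvature, a lower bound on injectivity radius, and an upper bound on volume force a lower bound on total scalar curvature in each dimension.
We give a half-page proof, with an explicit constant, by averaging one differential inequality over the geodesic flow.
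\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Main result}\label{sec:main}

This note gives an elementary proof of the main theorem of Fujioka \cite[1.1]{F}, in the quantitative form below.
Throughout, manifolds are complete, $n\ge2$, and $\Sc$ stands for scalar curvature.

\begin{thm}\label{thm:main}
Suppose a Riemannian $n$-manifold $M$ has sectional curvature $\le1$, injectivity radius $\ge r>0$, and volume $\le V$.
Put $\rho=\min\{r,1\}$.
Then
\[\int_M\Sc\ \ge\ n(n-1)\vol M-C(n)\frac{V^2}{\rho^{n+2}}\ \ge\ -C(n)\frac{V^2}{\rho^{n+2}},\]
where $C(n)=2^{n-2}n(n+1)(n+2)(n+3)(n+4)/\vol\mathbb S^{n-1}$.
\end{thm}

The hypotheses are exactly those of \cite{F}, where the constant comes from a compactness argument and is not explicit.
The model for that work is a theorem of Petrunin \cite{Pet}, which bounds $\int_M\Sc$ from above in terms of dimension and diameter when the sectional curvature is $\ge-1$.
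Li \cite{Li} has given a second proof of Petrunin's theorem.
For Fujioka's theorem we know of no earlier proof besides the original one.

Our method also bears on a conjecture in \cite[1.5]{F}, motivated by Lebedeva--Petrunin \cite{LP}.
It predicts in particular that total scalar curvature passes to smooth Gromov--Hausdorff limits in this class.
We obtain one of the two inequalities, and make no claim about the other.

\begin{cor}\label{cor:lim}
Let $M_j$ satisfy the hypotheses of Theorem \ref{thm:main} with fixed $n$, $r$, and $V$.
If $M_j$ converges in the Gromov--Hausdorff sense to a closed Riemannian $n$-manifold $X$, then
\[\liminf_{j\to\infty}\int_{M_j}\Sc\ge\int_X\Sc.\]
\end{cor}

\subsection{Analogies and differences}\label{sec:ad}

Following \cite{Pet}, the proof in \cite{F} uses the Gauss formula to split the scalar curvature along a distance sphere into the radial Ricci curvature, an extrinsic term, and the scalar curvature of the sphere itself.
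The last term is the expensive one.
It leads to an induction on dimension over fibers of strainer maps, which starts from the Gauss--Bonnet theorem and a stability theorem of Lytchak--Nagano \cite{LN}.
Each step contains a second induction over rescaled limit spaces.

We never estimate that term.
Every unit vector is radial for some center, so it suffices to bound the radial Ricci curvature and let the center run over all of $M$.
The radial bound comes weighted by the volume density of polar coordinates, on which there is no pointwise upper bound.
However, the quantity $n-1-\Ric$ is nonnegative, so only a lower bound on the weight is needed, and this is G\"unther's inequality.
Once the weight is gone, Liouville's theorem computes the average.
No induction, covering, limit space, or topology is involved.

Both halves of this argument have precedents.
The identity \eqref{eq:boc} below is the pointwise form of the Bochner formula in \cite[2.2]{Pet}.
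Fujioka already combines that formula with the convexity of spheres and a volume bound to control the radial term \cite[4.4, 4.7, 4.9]{F}.
Averaging an inequality along geodesics by Liouville's theorem is the idea behind the Berger--Green bound for the conjugate radius \cite{Gre}.
Brown--Freedman \cite{BF} and Kwong \cite{K1,K2} applied it to the polar density to improve the Bishop--Gromov inequality on average.
Their estimates bound volume and curvature from above, whereas the convexity of spheres lets us go in the opposite direction.
The contribution here is the observation that the two halves, joined by G\"unther's inequality, prove the whole theorem.

\step{Organization}
Section \ref{sec:pre} lists the textbook facts we use, and Section \ref{sec:prf} proves Theorem \ref{thm:main}.
Section \ref{sec:app}, on which that proof does not depend, sharpens the calculation and derives Corollary \ref{cor:lim}.

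\section{Preliminaries}\label{sec:pre}

Let $M$ and $\rho$ be as in Theorem \ref{thm:main}.

\subsection{Notation}\label{sec:not}

We write $B(p,t)$ for the open ball of radius $t$ about $p$, $\Sigma_p$ for the unit sphere in $T_pM$, and $\omega=\vol\mathbb S^{n-1}$.
For a unit vector $v$, put
\[E(v)=n-1-\Ric(v,v),\qquad\text{and set}\qquad D(M)=\int_M\bigl(n(n-1)-\Sc\bigr).\]
The curvature bound gives $E\ge0$ and $\Sc\le n(n-1)$, so $D(M)\in[0,\infty]$ is well defined.
Our task is to bound it from above.

\subsection{Polar coordinates}\label{sec:pol}

For the following, see \cite[Ch.\,III]{C} and \cite[\S6.4]{P}.
Let $v\in\Sigma_p$ and $\gamma_v(t)=\exp_p(tv)$.
In a parallel orthonormal frame normal to $\gamma_v$, let $A(t)$ be the matrix solution of the Jacobi equation with $A(0)=0$ and $A'(0)=I$.
The function $J(v,t)=\det A(t)$ is smooth for all $v$ and $t$.
Since $\rho\le r$, for $0<t<\rho$ it is the volume density in polar coordinates about $p$, and
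\begin{equation}\label{eq:vol}
\int_{\Sigma_p}\int_0^\rho J(v,t)\,dt\,dv=\vol B(p,\rho).
\end{equation}

For $0<t<\rho$, let $\kappa_1,\dots,\kappa_{n-1}$ be the principal curvatures of $\partial B(p,t)$ at $\gamma_v(t)$, that is, the eigenvalues of $A'A^{-1}$, and let $H=\sum_i\kappa_i$.
Primes denote derivatives in $t$.
The derivative of the determinant and the trace of the Riccati equation are
\begin{equation}\label{eq:ric}
J'=HJ,\qquad H'=-\sum_i\kappa_i^2-\Ric(\gamma_v',\gamma_v').
\end{equation}
Since the sectional curvature is $\le1$, the Hessian comparison theorem and G\"unther's inequality state that
\begin{equation}\label{eq:comp}
\kappa_i\ge\cot t,\qquad J\ge\sin^{n-1}t\qquad(0<t<\rho).
\end{equation}

\subsection{Liouville's theorem}\label{sec:lio}

The unit tangent bundle $SM$ carries the measure given by $\int_{SM}=\int_M\int_{\Sigma_p}$.
Liouville's theorem says that the geodesic flow $v\mapsto\gamma_v'(t)$ preserves this measure \cite[Ch.\,VII]{C}.
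The mean of $\Ric(v,v)$ over $\Sigma_p$ is $\Sc(p)/n$, so for every $t$,
\begin{equation}\label{eq:lio}
\int_{SM}E(\gamma_v'(t))\,dv=\int_{SM}E(v)\,dv=\frac\omega nD(M).
\end{equation}

\section{Proof}\label{sec:prf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in SM$ and write $J=J(v,t)$.

\step{Step 1}
Let $0<t<\rho$.
By \eqref{eq:ric},
\begin{equation}\label{eq:boc}
J''=(H^2+H')J=\Bigl(\sum_{i\neq j}\kappa_i\kappa_j-\Ric(\gamma_v',\gamma_v')\Bigr)J.
\end{equation}
As $t<1$, \eqref{eq:comp} gives $\kappa_i>0$ and $J\ge(t/2)^{n-1}$.
Dropping the nonnegative sum and then using $E\ge0$, we get
\begin{equation}\label{eq:key}
J''+(n-1)J\ \ge\ E(\gamma_v'(t))\,J\ \ge\ E(\gamma_v'(t))\,(t/2)^{n-1}.
\end{equation}

\step{Step 2}
Let $\eta(t)=t^2(\rho-t)^2$.
Both $\eta$ and $\eta'$ vanish at $0$ and $\rho$.
On $[0,\rho]$ we have $0\le\eta\le\rho^2$ and $\eta''=2\rho^2-12t(\rho-t)\le2\rho^2$.
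Multiply \eqref{eq:key} by $\eta$ and integrate by parts twice:
\begin{equation}\label{eq:geo}
\begin{split}
\int_0^\rho E(\gamma_v'(t))\,(t/2)^{n-1}\eta\,dt
&\le\int_0^\rho\bigl(\eta''+(n-1)\eta\bigr)J\,dt\\
&\le(n+1)\rho^2\int_0^\rho J\,dt.
\end{split}
\end{equation}

\step{Step 3}
Integrate \eqref{eq:geo} over $v\in SM$.
The integrand on the left is nonnegative, so we may exchange the order of integration.
Using \eqref{eq:lio} on the left and \eqref{eq:vol} on the right, we obtain
\[\frac\omega nD(M)\int_0^\rho(t/2)^{n-1}\eta\,dt\le(n+1)\rho^2\int_M\vol B(p,\rho)\,dp\le(n+1)\rho^2V^2.\]
Since
\[\int_0^\rho(t/2)^{n-1}\eta\,dt=\frac{2^{2-n}\rho^{n+4}}{(n+2)(n+3)(n+4)},\]
this reads $D(M)\le C(n)V^2/\rho^{n+2}$, which is the theorem.
\end{proof}

\begin{rem}\label{rem:loc}
The proof is local.
In Step 3, integrate only over the unit vectors based in $B(p,2\rho)$.
For $0<t<\rho$, their image under the geodesic flow contains all unit vectors based in $B(p,\rho)$.
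Hence, with no assumption on $\vol M$,
\[\int_{B(p,\rho)}\bigl(n(n-1)-\Sc\bigr)\le C(n)\frac{(\vol B(p,3\rho))^2}{\rho^{n+2}}.\]
\end{rem}

\section{Appendix}\label{sec:app}

Step 1 used only the sign of $\kappa_i$.
The full inequality $\kappa_i\ge\cot t$ gives an averaged G\"unther inequality with a scalar curvature term.
It is a counterpart of Kwong's upper bounds \cite{K1,K2}, in which the same function $1-t\cot t$ appears.

\begin{prop}\label{prop:sharp}
Let $M$ and $\rho$ be as in Theorem \ref{thm:main}.
For $0<t<\rho$,
\[\int_M\vol\partial B(p,t)\,dp\ge\omega\sin^{n-1}t\left(\vol M+\frac{1-t\cot t}{2n}D(M)\right).\]
\end{prop}

\begin{proof}
Fix $v\in SM$ and put $\theta=J/\sin^{n-1}t$, $\lambda_i=\kappa_i-\cot t$, and $h=\sum_i\lambda_i$.
The function $\theta$ extends smoothly to $t=0$ with value $1$.
By \eqref{eq:comp}, $\theta\ge1$ and $\lambda_i\ge0$.
The equations \eqref{eq:ric} become
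\[\theta'=h\theta,\qquad h'=E(\gamma_v')-2h\cot t-\sum_i\lambda_i^2.\]
Therefore
\[(\theta'\sin^2t)'=\Bigl(E(\gamma_v')+\sum_{i\neq j}\lambda_i\lambda_j\Bigr)\theta\sin^2t\ge E(\gamma_v')\sin^2t.\]
Two integrations from $0$ give
\[\theta(t)\ge1+\int_0^t\int_0^s\frac{\sin^2u}{\sin^2s}E(\gamma_v'(u))\,du\,ds.\]
With $E$ replaced by $1$, the double integral equals $(1-t\cot t)/2$.
It remains to multiply by $\sin^{n-1}t$, integrate over $SM$, and apply \eqref{eq:lio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
Realize $M_j\to X$ as Hausdorff convergence in a compact metric space.
We use the volume convergence theorem \cite[1.5 and \S12]{LN} (cf.\ \cite{N}): under our hypotheses, the volume measures of $M_j$ converge weakly to that of $X$.
In particular, $\vol M_j\to\vol X$.

Fix $0<s<\rho$, and let $P(M,s)$ be the product measure of the set of pairs of points of $M$ at distance $\le s$.
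This condition is closed, so weak convergence gives $\limsup_jP(M_j,s)\le P(X,s)$.
Integrating Proposition \ref{prop:sharp} over $(0,s)$ yields
\[P(M_j,s)\ge b(s)\vol M_j+c(s)D(M_j),\]
where $b(s)$ is the volume of an $s$-ball in $\mathbb S^n$ and
\[c(s)=\frac\omega{2n}\int_0^s(1-t\cot t)\sin^{n-1}t\,dt=\frac{\omega s^{n+2}}{6n(n+2)}+O(s^{n+4}).\]
Hence
\[c(s)\limsup_{j\to\infty}D(M_j)\le P(X,s)-b(s)\vol X.\]
On a closed Riemannian $n$-manifold one has, uniformly in $x$,
\[\vol B(x,s)=\frac{\omega s^n}n\left(1-\frac{\Sc(x)}{6(n+2)}s^2+O(s^4)\right);\]
see \cite[3.1]{Gra}.
Applied to $X$ and to $\mathbb S^n$, this shows that
\[P(X,s)-b(s)\vol X=c(s)D(X)+O(s^{n+4}).\]
Dividing by $c(s)$ and letting $s\to0$, we find $\limsup_jD(M_j)\le D(X)$.
Since the volumes converge, the corollary follows.
\end{proof}

\end{document}
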